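# A short proof of Manchon's theorem on distributions and unitary representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manchon proved that a compactly supported distribution on a Lie group acts as a smoothing operator in a unitary representation $\pi$ if its wave front set misses $-WF_\pi$. If $\pi$ is of strong trace class, the operator is trace class, depends sequentially continuously on the distribution, and has its trace given by the character. We derive the whole theorem from one Fourier inversion formula in a chart. The argument also gives sequential continuity in operator norm for every unitary representation, which Manchon left open.

## 1. The theorem

Let $G$ be a real Lie group of dimension $n$ with Lie algebra $\mathfrak g$. A left Haar measure identifies functions with distributions. Let $\pi$ be a strongly continuous unitary representation of $G$ on a separable Hilbert space $\mathcal H$. Write $\mathcal H^\infty$ for the smooth vectors and $J_1$ for the trace class operators. Put

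$$c_{u,v}(g)=(\pi(g)u\mid v)\quad(u,v\in\mathcal H),\qquad c_T(g)=\operatorname{Tr}(\pi(g)T)\quad(T\in J_1).$$

Each $c_{u,v}$ is a $c_T$ with $T$ of rank at most one. Howe's wave front set $WF_\pi$ [Hw] is the closure of $\bigcup_{T\in J_1}WF(c_T)$ in $T^*G\setminus0$.

A compactly supported distribution $\varphi$ defines an operator $\pi(\varphi):\mathcal H^\infty\to\mathcal H$, in general unbounded, by

$$(\pi(\varphi)u\mid v)=\langle\varphi,c_{u,v}\rangle .$$

The representation is of *strong trace class* if, for some formally positive $D_0\in U(\mathfrak g)$, the operator $\pi(D_0)$ is invertible on $\mathcal H^\infty$ with trace class inverse $R$. We use only that

$$R\in J_1,\qquad R\,\pi(D_0)u=u\quad(u\in\mathcal H^\infty).\tag{1}$$

For a closed conic set $\Gamma\subset T^*G\setminus 0$, let $\mathcal E'_\Gamma$ be the space of compactly supported distributions with wave front set in $\Gamma$. Convergence in this space is recalled in §2.

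**Theorem.** *Assume $\Gamma\cap-WF_\pi=\emptyset$.*

**(a)** *For every $\varphi\in\mathcal E'_\Gamma$, the operator $\pi(\varphi)$ extends to a bounded operator, which maps $\mathcal H$ into $\mathcal H^\infty$.*

**(b)** *If $\pi$ is of strong trace class, then $\varphi\mapsto\pi(\varphi)$ is a sequentially continuous map $\mathcal E'_\Gamma\to J_1$. The product of $\varphi$ with the character $\chi_\pi:f\mapsto\operatorname{Tr}\pi(f)$ is defined, and*

$$\operatorname{Tr}\pi(\varphi)=\langle\chi_\pi\cdot\varphi,1\rangle .$$

**(c)** *For arbitrary $\pi$, the map $\varphi\mapsto\pi(\varphi)$ is sequentially continuous on $\mathcal E'_\Gamma$ for the operator norm.*

Any $\varphi\in\mathcal E'(G)$ with $WF(\varphi)\cap-WF_\pi=\emptyset$ is covered by taking $\Gamma=WF(\varphi)$.

### Previous work

Parts (a) and (b) are the main theorem of Manchon [M, Théorème III.7]. I know of no other proof in the literature. His proof has four stages:

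1. He bounds the wave front set of a convolution on $G$, in order to control $\varphi^**\varphi$ (III.1–III.3).
2. He shows that $\pi(\varphi)T$ is Hilbert–Schmidt for suitable Hilbert–Schmidt operators $T$ (III.4). This uses the heat kernel of $G$, theorems of Nelson and Nelson–Stinespring, and the spectral theorem.
3. He deduces by contradiction that $\pi(\varphi)$ is bounded (III.5, III.6).
4. He passes to $J_1$ through negative powers of the Laplacian, which are shown to be trace class by an elliptic parametrix (I.1, III.7).

### What is new

We replace the first three stages by formula (4) below, which writes $\pi(\varphi)$ locally as a norm-convergent integral of bounded operators. The fourth stage then reduces to the inequality $\|RB\|_1\le\|R\|_1\|B\|$. The proof needs no heat kernel, Laplacian, spectral theory, Hilbert–Schmidt operators or wave front calculus for convolutions. It does not even use the invariance of $WF_\pi$.

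Part (c) comes at no extra cost. Manchon says in his introduction that he cannot prove it in general; see also his remark after Lemme III.6.

The ingredients have known sources. Splitting a Fourier integral into two cones is Hörmander's device for multiplying distributions [H1, §2.5]. Estimate (3) is due to Howe [Hw, Theorem 1.4]. Its short derivation by uniform boundedness appears in Harris–He–Ólafsson [HHO, proof of Proposition 2.4]; compare Sanders [S, Theorem A.1.3]. The factorization through $R$, and its use to bound $WF(\chi_\pi)$, are also Howe's and are reproduced in [M, I.1 and II.2]. All these steps are proved below, and no result of [M] or [Hw] is assumed.

## 2. Definitions and standard facts

In a chart, write $\widehat\varphi(\xi)=\langle\varphi,e^{-ix\cdot\xi}\rangle$. Normalize $d\xi$ so that Fourier inversion has no constant. For a test function $\alpha$ in the chart and a closed cone $V\subset\mathbb R^n$, put

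$$p_{N,\alpha,V}(\varphi)=\sup_{\xi\in V}\,(1+|\xi|)^N|\widehat{\alpha\varphi}(\xi)|.$$

The condition $WF(\varphi)\subset\Gamma$ says that these numbers are finite for all $N$ whenever $(\operatorname{supp}\alpha\times V)\cap\Gamma=\emptyset$ [H2, Lemma 8.2.1]. When $\varphi$ is a function, this can be tested with either Haar or Lebesgue measure, since their smooth ratio can be absorbed into $\alpha$.

A sequence $\varphi_k$ tends to $0$ in $\mathcal E'_\Gamma$ if the supports lie in one compact set, $\varphi_k\to0$ weakly, and all the seminorms just described tend to $0$ [H2, Definition 8.2.2]. See also Remark 1.

We use four textbook facts.

**(F1)** A differential operator $P$ with smooth coefficients does not enlarge wave front sets, and is sequentially continuous on $\mathcal E'_\Gamma$. Indeed, Leibniz's rule gives $\alpha P\varphi=\sum_\beta\partial^\beta(\alpha_\beta\varphi)$ with $\operatorname{supp}\alpha_\beta\subset\operatorname{supp}\alpha$.

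**(F2)** Every element of $\mathcal E'_\Gamma$ is the limit in $\mathcal E'_\Gamma$ of a sequence of test functions [H2, Theorem 8.2.3].

**(F3)** If $\chi$ is a distribution with $WF(\chi)\cap-\Gamma=\emptyset$, then $\chi\cdot\varphi$ is defined for $\varphi\in\mathcal E'_\Gamma$. The functional $\varphi\mapsto\langle\chi\cdot\varphi,1\rangle$ is sequentially continuous and agrees with $\chi$ on test functions ([H1, §2.5], [D, Theorem 1.3.6]). This fact gives the trace formula its meaning, and is used only in the last paragraph of the proof.

**(F4)** The space $\mathcal H^\infty$ is complete for the seminorms $\|\pi(D)u\|$, $D\in U(\mathfrak g)$. For $f\in C_c^\infty(G)$ one has $\pi(f)\mathcal H\subset\mathcal H^\infty$ and Gårding's identity $\pi(D)\pi(f)=\pi(L_Df)$ [W, §4.4.1]. Here $L$ is the action of $U(\mathfrak g)$ by differential operators given by $L_Xf(g)=\frac{d}{dt}\big|_{t=0}f(\exp(-tX)g)$ for $X\in\mathfrak g$.

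## 3. Proof of the theorem

### Step 1. Boundedness and part (c)

Take a chart around a point $g\in G$. The fibres of $\Gamma$ and $-WF_\pi$ at $g$ meet the unit sphere in disjoint compact sets. Choose disjoint open neighbourhoods of these sets in the sphere, and let $V_1,V_2$ be the closed cones over their respective complements. Then $V_1\cup V_2=\mathbb R^n$. By compactness of the sphere, $g$ has an open neighbourhood $U$ with

$$(U\times V_1)\cap\Gamma=\emptyset,\qquad (U\times(-V_2))\cap WF_\pi=\emptyset.\tag{2}$$

By a partition of unity and (F1), it suffices to treat distributions supported in a fixed compact subset $K$ of such a $U$.

Choose $\alpha\in C_c^\infty(U)$ equal to $1$ near $K$, and set

$$A(\xi)=\int_U\alpha(x)\,e^{ix\cdot\xi}\,\pi(x)\,dx .$$

This is a bounded, norm-continuous function of $\xi$, with matrix coefficients $(A(\xi)u\mid v)=\widehat{\alpha c_{u,v}}(-\xi)$. For all $u,v\in\mathcal H$ we have $WF(c_{u,v})\subset WF_\pi$, so by (2) these coefficients decrease rapidly on $V_2$. The uniform boundedness principle gives

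$$\sup_{\xi\in V_2}\,(1+|\xi|)^N\|A(\xi)\|<\infty\qquad\text{for every }N.\tag{3}$$

Let $\varphi\in\mathcal E'_\Gamma$ be supported in $K$. For $u\in\mathcal H^\infty$ and $v\in\mathcal H$, Fourier inversion for the test function $\alpha c_{u,v}$ gives

$$(\pi(\varphi)u\mid v)=\langle\varphi,\alpha c_{u,v}\rangle=\int\widehat\varphi(\xi)\,(A(\xi)u\mid v)\,d\xi .$$

On $V_1$, the function $\widehat\varphi=\widehat{\alpha\varphi}$ decreases rapidly by (2), and $\|A\|$ is bounded. On $V_2$, the function $\widehat\varphi$ grows at most polynomially, and $\|A\|$ decreases rapidly by (3). So $|\widehat\varphi|\,\|A\|$ is integrable, and $\pi(\varphi)$ extends to the bounded operator

$$\boxed{\ \pi(\varphi)=\int_{\mathbb R^n}\widehat\varphi(\xi)\,A(\xi)\,d\xi.\ }\tag{4}$$

Now let $\varphi_k\to0$ in $\mathcal E'_\Gamma$, with supports in $K$. Then $\widehat\varphi_k\to0$ pointwise, and both bounds above are uniform in $k$. On $V_1$ this holds because the sequence $p_{n+1,\alpha,V_1}(\varphi_k)$ is bounded. On $V_2$ it holds because the $\varphi_k$ are equicontinuous on $C^\infty(\mathbb R^n)$, again by uniform boundedness, so that $|\widehat\varphi_k(\xi)|\le C(1+|\xi|)^m$ with $C,m$ independent of $k$. Hence

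$$|\widehat\varphi_k(\xi)|\,\|A(\xi)\|\le C'(1+|\xi|)^{-n-1}\qquad\text{for all }k,\xi .$$

By (4) and dominated convergence, $\|\pi(\varphi_k)\|\to0$. This proves (c).

### Step 2. Part (a)

Let $\varphi\in\mathcal E'_\Gamma$ and $u\in\mathcal H$. By (F2), choose test functions $f_k\to\varphi$ in $\mathcal E'_\Gamma$. For every $D\in U(\mathfrak g)$, (F4), (F1) and Step 1 give

$$\pi(D)\pi(f_k)u=\pi(L_Df_k)u\longrightarrow\pi(L_D\varphi)u .$$

So $\pi(f_k)u$ is a Cauchy sequence in the complete space $\mathcal H^\infty$. Taking $D=1$ shows that its limit is $\pi(\varphi)u$. Thus $\pi(\varphi)\mathcal H\subset\mathcal H^\infty$, and

$$\pi(D)\pi(\varphi)=\pi(L_D\varphi).\tag{5}$$

### Step 3. Part (b)

Put $P=L_{D_0}$. By (1) and (5),

$$\pi(\varphi)=R\,\pi(P\varphi),\qquad\text{so}\qquad\|\pi(\varphi)\|_1\le\|R\|_1\,\|\pi(P\varphi)\| .$$

By (F1) and Step 1, $\varphi\mapsto\pi(\varphi)$ is therefore a sequentially continuous map $\mathcal E'_\Gamma\to J_1$.

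For a test function $f$, the same identity gives $\chi_\pi(f)=\operatorname{Tr}(R\,\pi(Pf))=\langle c_R,Pf\rangle$. Hence $\chi_\pi={}^tP\,c_R$, and $WF(\chi_\pi)\subset WF(c_R)\subset WF_\pi$ by (F1). By (F3), the product $\chi_\pi\cdot\varphi$ is defined. The functionals $\operatorname{Tr}\pi(\varphi)$ and $\langle\chi_\pi\cdot\varphi,1\rangle$ are both sequentially continuous on $\mathcal E'_\Gamma$, and they agree on test functions. By (F2) they are equal. $\blacksquare$

## 4. Remarks

The proof does not depend on these remarks.

**1. The notion of convergence.** Section 2 uses Hörmander's standard convergence, to which [M, §III.1] refers. The formula printed there,

$$\sup_{\tau\ge1}\tau^N|\langle\varphi,\alpha e^{-i\tau\psi}\rangle|,$$

displays only one phase $\psi$ at a time. Uniformity in the direction, as in §2, has to be understood, because otherwise the continuity in (b) is false.

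To see this, take $\Gamma=\emptyset$ and the regular representation of $\mathbb R^2/\mathbb Z^2$. It is of strong trace class, with $\operatorname{Tr}\pi(f)=f(0)$. Let $a$ be a test function supported near $0$ with $a(0)=1$, and put

$$f_k(x)=a(k^2x)\,e^{ik^4\eta_k\cdot x},\qquad\eta_k=(\cos\tfrac1k,\sin\tfrac1k).$$

Then $f_k\to0$ weakly, while $\operatorname{Tr}\pi(f_k)=1$.

Fix $\alpha$ and a real $\psi$ with $d\psi\ne0$ on $\operatorname{supp}\alpha$. We may assume $0\in\operatorname{supp}\alpha$, since otherwise $\alpha f_k=0$ for large $k$. In the variable $y=k^2x$, the integral $\langle f_k,\alpha e^{-i\tau\psi}\rangle$ has phase $\Phi(y)=k^2\eta_k\cdot y-\tau\psi(y/k^2)$. For large $k$, the angle between $\eta_k$ and $\nabla\psi(y/k^2)=\nabla\psi(0)+O(k^{-2})$ is at least $1/(2k)$. So on $\operatorname{supp}a$,

$$|\nabla\Phi|\ge c\mu,\qquad\text{where }\ \mu=k^{-3}(k^4+\tau)\ge(k^4+\tau)^{1/4}.$$

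The derivatives of $\Phi$ of order at least two are $O(\mu)$. Integration by parts bounds the integral by $C_M\mu^{-M}$ for every $M$. Thus every single-phase seminorm of $f_k$ tends to $0$, although $\|\pi(f_k)\|_1\ge1$.

**2. Avoiding invariant cones.** The continuity argument in the arXiv version of [M, III.4] chooses a closed bi-invariant cone that contains $\Gamma$ and misses $-WF_\pi$. Such a cone need not exist.

Consider the Schrödinger representation of the three-dimensional Heisenberg group, with central generator $Z$ acting by $i$. The fibre of $WF_\pi$ at $e$ is nonempty because $\mathcal H^\infty\neq\mathcal H$. It lies in $Z^\perp$ because $Zc_T=ic_T$. Let $\Gamma$ be the ray through $(e,\xi)$, where $\xi(Z)=1$. Then $\Gamma$ misses $-WF_\pi$. But the coadjoint orbit of $\xi$ is the plane $\{\eta:\eta(Z)=1\}$, and the closed cone it generates contains $Z^\perp$. Our proof is local and covers this case too.

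**3. Trace class representations.** Van Dijk, Neeb, Salmasian and Zellner [DNSZ, Theorem 1.3] proved the following. If $\pi(f)\in J_1$ for all $f\in C_c^\infty(G)$, and $(X_j)$ is a basis of $\mathfrak g$, then some negative power of the closure of $\pi(1-\sum X_j^2)$ is trace class. So (1), and with it part (b), holds for all such $\pi$.
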